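\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\gk}{{\mathfrak k}}
\newcommand{\lek}{\le_{\gk}}
\newcommand{\EM}{{\rm EM}}
\newcommand{\LST}{{\rm LST}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\id}{{\rm id}}
\newcommand{\rest}{{\restriction}}
\newcommand{\bC}{{\mathbf C}}
\newcommand{\bP}{{\mathbf P}}
\renewcommand{\thesubsection}{\thesection\Alph{subsection}}

\begin{document}

\title{A.E.C. with few models: a short proof of Shelah's dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

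\begin{abstract}
Shelah proved that every a.e.c.\ (abstract elementary class) has a closed
unbounded class $\bC$ of cardinals satisfying at least one of the following:
\begin{enumerate}
\item[$(a)$] in each $\lambda\in\bC$ of countable cofinality there are at
least $\lambda$ models, up to isomorphism;
\item[$(b)$] each model whose cardinality is in $\bC$ and has countable
cofinality has extensions in all larger cardinals.
\end{enumerate}
We give a short proof, in ZFC, from the presentation theorem and Morley's
omitting types theorem. The point is that a small model has few embeddings
into EM models of small vocabulary, so one extraction of indiscernibles can
take care of all of them.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
\medskip

\noindent \S0 \quad Introduction to the subject
\smallskip

\noindent \S1 \quad Introduction to the paper
\begin{quote}
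[(1A) Content; (1B) Discussion; (1C) What is done; (1D) Definitions and
classical facts.]
\end{quote}

\noindent \S2 \quad Templates and placements
\begin{quote}
[In any a.e.c., if $N$ is a large extension of $M$, then the placements of $M$
which extend to $N$ extend to all the EM models of one template, \ref{one}.]
\end{quote}

\noindent \S3 \quad Chains of EM models
\begin{quote}
[We define good cardinals, \ref{good}. Their absence gives many models,
\ref{many}, and their presence gives extensions, \ref{step}, \ref{chain}. The
main theorem follows, \ref{final}.]
\end{quote}

\noindent \S4 \quad Concluding remarks

\section{Introduction to the subject}

By compactness, an infinite model of a first order theory has elementary
extensions in all larger cardinals. For an a.e.c.\ something of this survives:
one large enough model yields Ehrenfeucht--Mostowski (EM) models in all large
cardinals. But these need not extend the model we started with, which may be
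maximal. Indeed, Baldwin and Shelah \cite{BS} found a complete sentence of
$\mathbb L_{\omega_1,\omega}$ with maximal models cofinally below the first
measurable cardinal.

Classification theory suggests that such behaviour should force the class to
have many models. Shelah \cite{Sh893} confirmed this for a closed unbounded
class of cardinals, at its members of cofinality $\aleph_0$, assuming neither
categoricity nor amalgamation. Our aim is a simple proof of his theorem. For
background on a.e.c.'s see \cite{Sh88}, \cite{Bal}.

\section{Introduction to the paper}

\subsection{Content}

Notation is explained in \S(1D). We shall prove:

\begin{theorem}\label{main}
For every a.e.c.\ $\gk=(K,\lek)$ there is a closed unbounded class $\bC$ of
cardinals for which at least one of the following holds:
\begin{enumerate}
\item[$(a)$] if $\lambda\in\bC$ and $\mu\ge\lambda$, then
$\dot I(\mu,K)\ge\lambda$;
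\item[$(b)$] if $\lambda\in\bC$, $\cf(\lambda)=\aleph_0$ and $N\in K_\lambda$,
then $N$ has a $\lek$-extension in every cardinal $\kappa\ge\lambda$; moreover
there is a template in $\Upsilon_\lambda$ over $N$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorems 1.7 and 3.16]{Sh893}, where (a) is stated for
$\mu=\lambda$ of cofinality $\aleph_0$. The abstract of \cite{Sh893} lists
separately the case that $K$ has no large models; then (b) holds vacuously.
The local form of the theorem, in which few models are assumed in just one
cardinal, comes out of the same proof, see \ref{local}(2).

\subsection{Discussion}

Suppose that $N$ is the union of a rapidly growing chain
$\langle M_n:n<\omega\rangle$. Since $M_{n+1}$ is much larger than $M_n$,
Morley's theorem gives a template $\Psi_n$ whose EM models extend $M_n$. The
difficulty is to make the $\Psi_n$'s fit together.

In \cite{Sh893} they are chosen by induction. Each comes with a ``witness'', a
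ranked tree of partial embeddings of its EM models into $N$, which allows the
induction to go on. This calls for Erd\H{o}s--Rado ideals, a partition theorem
for trees \cite[2.18]{Sh893}, four orders on templates, and both direct and
indirect witnesses. Many models are obtained from a step at which no larger
witness exists. We know of no other proof.

Boney \cite{Bon} outlines Shelah's argument, and gives a short argument for the
conclusion of (b) from a different hypothesis, amalgamation below $\lambda$.
The recent preprint \cite{OAI} on eventual categoricity also analyses EM models
at cardinals of countable cofinality, but it starts from categoricity. We use
no result of these three papers.

We do use some of their ideas. From \cite{Sh893} come the plan of putting a
template over each $M_n$, and the comparison of EM models built on one
saturated order from templates of different sizes \cite[1.2, 3.14]{Sh893}. The
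device of recording an embedding in an expansion before extracting
indiscernibles appears, for a single embedding, in the proof of
\cite[2.14(2)]{Sh893}. As in \cite{Bon}, we take the limit of reducts of EM
models, not of the templates.

\subsection{What is done}

We choose the $\Psi_n$'s independently of each other. The template $\Psi_n$
will be such that its EM models embed over $M_n$ into EM models of \emph{every}
template over $M_{n+1}$ of size $\|M_{n+1}\|$. So it does not matter how
$\Psi_{n+1}$ is chosen, and there is nothing for a witness to keep track of.

To find such a template, note that a model $M$ of size $\le\theta$ has
essentially only $2^\theta$ embeddings into EM models of templates of size
$\le\theta$. Those which extend to a given large $M'$ can all be recorded in
one expansion of $M'$, to which we apply Morley's theorem. This is \S2, and it
works in any a.e.c. But a template over $M'$ has size at least $\|M'\|$, which
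is above $\theta$. Here the number of models enters: either the templates of
size $\|M'\|$ give, on a saturated order, only models already given by
templates of size $\le\theta$, or we have found a new isomorphism type. This
is \S3.

\subsection{Definitions and classical facts}

\begin{convention}\label{conv}
1) $\gk=(K,\lek)$ is an a.e.c.\ with vocabulary $\tau$, and $\LST$ is its
L\"owenheim--Skolem--Tarski number, taken to be $\ge|\tau|+\aleph_0$. The
members of $K$ of cardinality $\lambda$ form $K_\lambda$, and
$\dot I(\lambda,K)$ counts them up to isomorphism.

\noindent
2) A \emph{$\gk$-embedding} is an isomorphism onto a $\lek$-submodel. It is
\emph{over $M$} when it is the identity on $M$. The coherence axiom and the
union axioms (in their directed form) give, for a function $g:A\to B$ between
members of $K$:
\begin{enumerate}
\item[$(\alpha)$] if $e:B\to C$ and $e\circ g$ are $\gk$-embeddings, then so is
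$g$;
\item[$(\beta)$] if $A$ is the union of a directed family of $\lek$-submodels
on each of which $g$ is a $\gk$-embedding, then $g$ is a $\gk$-embedding.
\end{enumerate}
3) $I,J,L$ denote non-empty linear orders, and $J\subseteq I$ means suborder.
\end{convention}

\begin{notation}\label{star}
For an infinite cardinal $\theta$ let $\theta^*=\beth_{(2^{2^\theta})^+}$ and
$\theta^{**}=(\theta^*)^*$. Let
\[
\bC_0=\{\lambda>\LST:\lambda=\beth_\lambda\},\qquad
\bC_1=\{\lambda\in\bC_0:|\bC_0\cap\lambda|=\lambda\}.
\]
Both classes are closed unbounded, $\bC_1$ being the class of fixed points of
the increasing enumeration of $\bC_0$. If $\theta<\lambda\in\bC_0$ then
$\theta^*<\lambda$.
\end{notation}

\begin{definition}\label{templ}
1) A \emph{template} $\Phi$ is a sequence of complete quantifier free
$n$-types, one for each $n<\omega$, in a vocabulary $\tau_\Phi$, such that for
every $I$ there is a $\tau_\Phi$-model $\EM(I,\Phi)$, including $I$ and
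generated by it, in which the increasing $n$-tuples from $I$ realize the $n$-th
type. Thus
\[
|I|\le\|\EM(I,\Phi)\|\le|I|+|\tau_\Phi|+\aleph_0 .
\]
An order embedding $\pi:J\to I$ induces an embedding
$\hat\pi:\EM(J,\Phi)\to\EM(I,\Phi)$, sending $\sigma(\bar t)$ to
$\sigma(\pi(\bar t))$ for each term $\sigma$. When $\pi$ is an inclusion we
regard $\hat\pi$ as an inclusion.

\noindent
2) For $\theta\ge\LST$, let $\Upsilon_\theta$ be the class of templates $\Phi$
such that $\tau\subseteq\tau_\Phi$, $|\tau_\Phi|\le\theta$, the $\tau$-reducts
$\EM_\tau(I,\Phi)$ belong to $K$, and the maps $\hat\pi$ are $\gk$-embeddings
between these reducts.

\noindent
3) $\Phi\in\Upsilon_\theta$ is \emph{over} $M\in K$ when $\tau_\Phi$ has
constants $c_a$ $(a\in M)$ such that $a\mapsto c_a$ is a $\gk$-embedding of $M$
into every $\EM_\tau(I,\Phi)$. We then identify $a$ with the value of $c_a$, so
that $M\lek\EM_\tau(I,\Phi)$.
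\end{definition}

We quote two classical theorems.

\begin{fact}[Presentation theorem; {\cite[\S1]{Sh88}, \cite[Theorem 4.15]{Bal}}]
\label{pres}
Every $N\in K$ has an expansion by at most $\LST$ functions such that the
$\tau$-reduct of each submodel of the expansion is $\lek N$.
\end{fact}

\begin{fact}[Morley's omitting types theorem, in the form giving
indiscernibles; {\cite{Mor}, \cite[Appendix A]{Bal}}]\label{morley}
Let $\kappa$ be infinite, and let $A$ be a model of cardinality
$\ge\beth_{(2^\kappa)^+}$ in a vocabulary of cardinality $\le\kappa$. There is
a template $\Psi$ in the same vocabulary such that, for every $L$, every
finitely generated submodel of $\EM(L,\Psi)$ can be embedded into $A$.
\end{fact}

For infinite $\nu$, call $I$ \emph{$\nu^+$-saturated} when for all
$X,Y\subseteq I$ of cardinality $\le\nu$ (possibly empty) with $X<Y$, some
$t\in I$ satisfies $X<t<Y$.

\begin{observation}\label{sat}
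1) If $I$ is $\nu^+$-saturated, $J\subseteq I$, $J\subseteq I'$ and
$|I'|\le\nu$, then some order embedding of $I'$ into $I$ is the identity on $J$.

\noindent
2) There is a $\nu^+$-saturated order in every cardinal $\mu\ge 2^\nu$.
\end{observation}

\begin{proof}
1) Embed the points of $I'\setminus J$ one at a time.

2) It is standard that there is such an order $L$ of cardinality $2^\nu$, see
\cite[\S5.1]{CK}. Order $(\mu+1)\times L$ lexicographically. Given $X<Y$, let
$\alpha$ be the least first coordinate occurring in $Y$, or $\alpha=\mu$ if $Y$
is empty. In the copy $\{\alpha\}\times L$ choose a point above the members of
$X$ and below the members of $Y$ which lie in this copy. It is between $X$
and $Y$.
\end{proof}

\section{Templates and placements}

Nothing is assumed in this section about the number of models.

\begin{definition}\label{place}
Let $M\in K$ and $\LST\le\|M\|\le\theta$.

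\noindent
1) A \emph{$\theta$-placement of $M$} is a triple $(\Phi,J,f)$ such that
$\Phi\in\Upsilon_\theta$, $|J|\le\|M\|$ and $f:M\to\EM_\tau(J,\Phi)$ is a
$\gk$-embedding.

\noindent
2) For $M\lek N$, this placement \emph{extends to $N$} when, for some
$I\supseteq J$, some $\gk$-embedding $N\to\EM_\tau(I,\Phi)$ extends $f$.
\end{definition}

\begin{claim}\label{one}
Assume $M\lek N$, $\LST\le\|M\|\le\theta$ and $\|N\|\ge\theta^*$. Then there is
$\Psi$ such that:
\begin{enumerate}
\item[$(a)$] $\Psi\in\Upsilon_{\|M\|}$ and $\Psi$ is over $M$;
\item[$(b)$] every $\theta$-placement of $M$ which extends to $N$ extends to
$\EM_\tau(L,\Psi)$, for every $L$.
\end{enumerate}
\end{claim}

\begin{proof}
\underline{The choice of $\Psi$}.
Renaming the points of $J$ or the symbols of $\tau_\Phi\setminus\tau$ does not
change the models to which a placement extends. Up to such renaming there are
at most $2^\theta$ possibilities for each of $\tau_\Phi$, $\Phi$, $J$ and $f$.
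So the $\theta$-placements of $M$ which extend to $N$ have a set $\bP$ of
representatives with $|\bP|\le 2^\theta$.

For each $p=(\Phi,J,f)\in\bP$ make the following choices. Fix $I\supseteq J$
and a $\gk$-embedding $f^+:N\to\EM_\tau(I,\Phi)$ extending $f$. For $b\in N$
write
\[
f^+(b)=\sigma_b(t_{b,0},t_{b,1},\dots),
\]
where $\sigma_b$ is a $\tau_\Phi$-term with variables among $x_0,x_1,\dots$ and
$t_{b,k}\in I$ for every $k<\omega$. All but finitely many places are idle. As
$f$ maps $M$ into $\EM(J,\Phi)$ and $|J|\le\|M\|$, we can arrange, using the
idle places, that
\begin{enumerate}
\item[$(*)_1$] $\{t_{b,k}:b\in M,\ k<\omega\}=J$.
\end{enumerate}
Record these choices by at most $\theta$ relations on $N$: for each
$\tau_\Phi$-term $\sigma$ and $k,\ell<\omega$ let
\[
U^p_\sigma=\{b:\sigma_b=\sigma\},\qquad
R^p_{k,\ell}=\{(b,c):t_{b,k}\le_I t_{c,\ell}\}.
\]

Let $N^+$ be $N$ expanded by the functions of \ref{pres}, by a constant $c_a$
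for each $a\in M$, and by the relations $U^p_\sigma,R^p_{k,\ell}$ for all
$p\in\bP$. Its vocabulary has cardinality $\le 2^\theta$ and
$\|N\|\ge\theta^*$, so \ref{morley} gives a template $\Psi^+$. Let $\Psi$ be
obtained from $\Psi^+$ by forgetting the predicates $U^p_\sigma,R^p_{k,\ell}$.
Then $|\tau_\Psi|\le\|M\|$. As no function is forgotten, $\EM(L,\Psi)$ is a
reduct of $\EM(L,\Psi^+)$.

From now on fix $L$ and let $Q=\EM(L,\Psi^+)$. For submodels of $Q$ or of
$N^+$, ``$\lek$'' and ``$\gk$-embedding'' refer to the $\tau$-reducts. By
\ref{morley} and \ref{pres}:
\begin{enumerate}
\item[$(*)_2$] each finitely generated $A\subseteq Q$ has an embedding
$e:A\to N^+$; hence $A\rest\tau\in K$, and every such $e$ is a $\gk$-embedding.
\end{enumerate}

\smallskip\noindent
\underline{Clause (a)}.
If $A\subseteq B\subseteq Q$ are finitely generated, then $A\lek B$: embed $B$
into $N^+$ and use $(*)_2$ and \ref{conv}$(\alpha)$. By the union axioms,
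$Q\rest\tau\in K$ and every submodel of $Q$ is $\lek Q$. As $L$ is arbitrary,
$\Psi\in\Upsilon_{\|M\|}$. Next, any $e$ as in $(*)_2$ sends $c_a^Q$ to $a$,
and $M\lek N$. So by \ref{conv}$(\alpha)$ the map $a\mapsto c^Q_a$ is a
$\gk$-embedding of $M$ into $A\lek Q$. Thus $\Psi$ is over $M$. After the
identification of \ref{templ}(3), every $e$ as in $(*)_2$ is the identity
on $M$.

\smallskip\noindent
\underline{Clause (b)}.
It is enough to treat $p=(\Phi,J,f)\in\bP$. Let $I,f^+,\sigma_b,t_{b,k}$ be as
chosen for $p$. We read off from the predicates of $Q$ an order $I'$ and an
embedding of $Q$ into $\EM_\tau(I',\Phi)$. First,
\begin{enumerate}
\item[$(*)_3$] each $b\in Q$ satisfies $U^p_\sigma$ for exactly one term
$\sigma$, which we call $\rho_b$; and the relation
$(b,k)\preceq(c,\ell)\Leftrightarrow Q\models R^p_{k,\ell}(b,c)$ on
$Q\times\omega$ is reflexive, transitive and total.
\end{enumerate}
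[Why? The same statements hold in $N^+$, and each instance involves at most
three elements of $Q$. So $(*)_2$ applies.]

Let $I'$ be the linear order obtained from $(Q\times\omega,\preceq)$ by
identifying equivalent pairs, and let $s_{b,k}$ be the class of $(b,k)$. Define
$g:Q\to\EM_\tau(I',\Phi)$ by
\[
g(b)=\rho_b(s_{b,0},s_{b,1},\dots).
\]
Let $A$ and $e$ be as in $(*)_2$. Since $e$ preserves the predicates and their
negations,
\begin{enumerate}
\item[$(*)_4$] for $b,c\in A$ and $k,\ell<\omega$ we have
$\rho_b=\sigma_{e(b)}$, and $s_{b,k}\le s_{c,\ell}$ iff
$t_{e(b),k}\le t_{e(c),\ell}$.
\end{enumerate}
So $\pi(s_{b,k})=t_{e(b),k}$ defines an order embedding $\pi$ of
$I_A=\{s_{b,k}:b\in A,\ k<\omega\}$ into $I$. Now $g$ maps $A$ into
$\EM_\tau(I_A,\Phi)$, and for $b\in A$
\[
\hat\pi(g(b))=\sigma_{e(b)}(t_{e(b),0},t_{e(b),1},\dots)=f^+(e(b)).
\]
Both $\hat\pi$ and $f^+\circ e$ are $\gk$-embeddings. By \ref{conv}$(\alpha)$,
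$g\rest A$ is a $\gk$-embedding into
$\EM_\tau(I_A,\Phi)\lek\EM_\tau(I',\Phi)$. This holds for every finitely
generated $A$, so $g$ is a $\gk$-embedding by \ref{conv}$(\beta)$.

Lastly, apply $(*)_4$ to members of $M$, which $e$ fixes. With $(*)_1$ it shows
that $t_{b,k}\mapsto s_{b,k}$ $(b\in M,\ k<\omega)$ is an order embedding of
$J$ into $I'$. Rename the points of $I'$ so that it is an inclusion. Then for
$b\in M$ we have $g(b)=\sigma_b(t_{b,0},t_{b,1},\dots)=f(b)$. So $p$ extends to
$Q\rest\tau=\EM_\tau(L,\Psi)$.
\end{proof}

\section{Chains of EM models}

The dichotomy depends on whether there are unboundedly many cardinals of the
following kind.

\begin{definition}\label{good}
A cardinal $\theta\ge\LST$ is \emph{good} when there is a
$(\theta^{**})^+$-saturated order $I$ such that: for every
$\Theta\in\Upsilon_{\theta^*}$ there is $\Phi\in\Upsilon_\theta$ with
$\EM_\tau(I,\Theta)\cong\EM_\tau(I,\Phi)$.
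\end{definition}

\begin{claim}\label{many}
We have $\dot I(\mu,K)\ge|S|$ provided that:
\begin{enumerate}
\item[$(a)$] $S$ is a set of cardinals $\ge\LST$, none of which is good;
\item[$(b)$] if $\theta_1<\theta_2$ are in $S$, then $\theta_1^*\le\theta_2$;
\item[$(c)$] $\mu\ge 2^\nu$, where $\nu$ is infinite and $\nu\ge\theta^{**}$
for all $\theta\in S$.
\end{enumerate}
\end{claim}

\begin{proof}
By \ref{sat}(2) there is a $\nu^+$-saturated $I$ of cardinality $\mu$. For
$\theta\in S$, as $I$ does not show that $\theta$ is good, there is
$\Theta_\theta\in\Upsilon_{\theta^*}$ such that
$N_\theta=\EM_\tau(I,\Theta_\theta)\in K_\mu$ is not isomorphic to
$\EM_\tau(I,\Phi)$ for any $\Phi\in\Upsilon_\theta$. If $\theta_1<\theta_2$ are
in $S$, then $\Theta_{\theta_1}\in\Upsilon_{\theta_2}$, so
$N_{\theta_1}\not\cong N_{\theta_2}$.
\end{proof}

\begin{claim}\label{step}
Assume that $\theta$ is good, $M\lek M'$, $\LST\le\|M\|\le\theta$ and
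$\|M'\|=\theta^*$. Then there is $\Psi$ such that:
\begin{enumerate}
\item[$(a)$] $\Psi\in\Upsilon_{\|M\|}$ and $\Psi$ is over $M$;
\item[$(b)$] for every $\Theta\in\Upsilon_{\theta^*}$ over $M'$ and every $L$,
there are $L'$ and a $\gk$-embedding $\EM_\tau(L,\Psi)\to\EM_\tau(L',\Theta)$
over $M$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $I$ be as in \ref{good}. Apply \ref{one} to $(M,M',\theta)$ to get a
template $\Psi'$, and let $P=\EM_\tau(\theta^{**},\Psi')$. So $M\lek P$ and
$\|P\|=\theta^{**}$. Now
\begin{enumerate}
\item[$(*)$] for every $\Theta\in\Upsilon_{\theta^*}$ over $M'$ there is a
$\gk$-embedding $P\to\EM_\tau(I,\Theta)$ over $M$.
\end{enumerate}
[Why? Choose $\Phi\in\Upsilon_\theta$ and an isomorphism
$j:\EM_\tau(I,\Theta)\to\EM_\tau(I,\Phi)$. Choose $J\subseteq I$ with
$|J|\le\|M\|$ and $j(M)\subseteq\EM(J,\Phi)$. By \ref{conv}$(\alpha)$,
$(\Phi,J,j\rest M)$ is a $\theta$-placement of $M$. It extends to $M'$, as
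$j\rest M'$ shows. So it extends to $P$: there are $I'\supseteq J$ and a
$\gk$-embedding $g:P\to\EM_\tau(I',\Phi)$ extending $j\rest M$. Keeping only
$J$ and the points needed to generate the range of $g$, we may assume
$|I'|\le\theta^{**}$, again by \ref{conv}$(\alpha)$. By \ref{sat}(1) some order
embedding $\pi:I'\to I$ is the identity on $J$. Then $\hat\pi$ is the identity
on $j(M)$, so $j^{-1}\circ\hat\pi\circ g$ is as required.]

Apply \ref{one} again, now to $(M,P,\theta^*)$, and let $\Psi$ be the result.
Clause (a) holds. For clause (b), given $\Theta$, take any one-point
$J\subseteq I$. Then $(\Theta,J,\id_M)$ is a $\theta^*$-placement of $M$, and
by $(*)$ it extends to $P$. Hence it extends to every $\EM_\tau(L,\Psi)$, which
gives (b).
\end{proof}

\begin{claim}\label{chain}
Assume that $\lambda\in\bC_0$, $\cf(\lambda)=\aleph_0$, and the good cardinals
below $\lambda$ are unbounded in $\lambda$. Then every $N\in K_\lambda$ has a
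$\lek$-extension in every cardinal $\kappa\ge\lambda$, and there is a template
in $\Upsilon_\lambda$ over $N$.
\end{claim}

\begin{proof}
Choose good cardinals $\theta_n<\lambda$ $(n<\omega)$ with supremum $\lambda$
and $\theta_n^*\le\theta_{n+1}$. Write $N$ as the union of a $\lek$-increasing
chain of models $M_n\lek N$ with $\|M_n\|=\theta_n^*$. For each $n$ apply
\ref{step} to $(M_n,M_{n+1},\theta_{n+1})$, getting
$\Psi_n\in\Upsilon_{\theta_n^*}$ over $M_n$.

Now $\Psi_{n+1}$ belongs to $\Upsilon_{\theta_{n+1}^*}$ and is over $M_{n+1}$,
so it can serve as $\Theta$ in \ref{step}(b) for $\Psi_n$. Hence, starting with
$L_0=\kappa$, we can choose orders $L_n$ and $\gk$-embeddings
\[
g_n:\EM_\tau(L_n,\Psi_n)\to\EM_\tau(L_{n+1},\Psi_{n+1})\quad\text{over }M_n .
\]
By the union axioms this sequence has a direct limit $N'\in K$, with
$\gk$-embeddings $h_n:\EM_\tau(L_n,\Psi_n)\to N'$ such that
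$h_n=h_{n+1}\circ g_n$. Clearly $\|N'\|\ge\kappa$. As $g_n$ is the identity on
$M_n$, the maps $h_n\rest M_n$ increase with $n$, and by \ref{conv}$(\beta)$
their union is a $\gk$-embedding of $N$ into $N'$. After renaming, $N\lek N'$.
The L\"owenheim--Skolem--Tarski and coherence axioms give an extension of
cardinality exactly $\kappa$.

For the template, take $\kappa=\lambda^*$ and apply \ref{one} to
$(N,N',\lambda)$.
\end{proof}

\begin{conclusion}\label{local}
Let $\lambda\in\bC_1$.

\noindent
1) If the good cardinals below $\lambda$ are bounded in $\lambda$, then
$\dot I(\mu,K)\ge\lambda$ for every $\mu\ge\lambda$.

\noindent
2) If $\cf(\lambda)=\aleph_0$ and $\dot I(\mu,K)<\lambda$ for at least one
$\mu\ge\lambda$, then the conclusion of \ref{chain} holds for $\lambda$.
\end{conclusion}

\begin{proof}
1) Let $\chi<\lambda$ be such that no cardinal in $(\chi,\lambda)$ is good. For
$\nu\in\bC_0\cap\lambda$, the set $S_\nu=\bC_0\cap(\chi,\nu)$ satisfies the
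assumptions of \ref{many}, by \ref{star} and because $2^\nu<\lambda\le\mu$. So
$\dot I(\mu,K)\ge|S_\nu|$. As $\bC_0\cap(\chi,\lambda)$ has order type
$\lambda$, and $\lambda$ is a limit cardinal, the cardinals $|S_\nu|$ have
supremum $\lambda$.

2) By part (1) and \ref{chain}.
\end{proof}

\begin{theorem}\label{final}
Theorem \ref{main} holds. More exactly, clause (a) there can be obtained if the
class of good cardinals is bounded, and clause (b) if it is unbounded.
\end{theorem}

\begin{proof}
\underline{Case 1}: Every good cardinal is $\le\chi$.

Then $\bC=\{\lambda\in\bC_1:\lambda>\chi\}$ is closed unbounded, and it
satisfies (a) by \ref{local}(1).

\smallskip\noindent
\underline{Case 2}: There are arbitrarily large good cardinals.

Then the class $\bC$ of those $\lambda\in\bC_0$ which are limits of good
cardinals is closed unbounded, and it satisfies (b) by \ref{chain}.
\end{proof}

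\section{Concluding remarks}

\begin{remark}
1) Let $\beth_{1,\alpha}$ be the $\alpha$-th stage in the continuous iteration
of $\theta\mapsto\beth_{(2^\theta)^+}$. The members of $\bC_0$ are the limit
stages above $\LST$, so $\bC_1=\{\lambda>\LST:\lambda=\beth_{1,\lambda}\}$.
Thus \ref{local}(2) applies at the same cardinals as the local form of the
theorem in \cite[3.15]{Sh893}.

\noindent
2) Countable cofinality is used only in \ref{chain}, so that the chain of EM
models has no limit stages before the last.
\end{remark}

In \cite[\S(1C)]{Sh893} it is suggested that one should also treat cardinals
satisfying only $\lambda=\beth_\lambda$. The proof above does so, on an end
segment, unless $\dot I(\mu,K)$ tends to infinity with $\mu$.

\begin{conclusion}
Assume that for some infinite $\kappa$ there are arbitrarily large $\mu$ with
$\dot I(\mu,K)\le\kappa$. Then the conclusion of \ref{chain} holds for every
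large enough $\lambda=\beth_\lambda$ of cofinality $\aleph_0$.
\end{conclusion}

\begin{proof}
If arbitrarily large cardinals failed to be good, there would be a set $S$ of
cardinality $\kappa^+$ satisfying \ref{many}(a),(b). Then
$\dot I(\mu,K)>\kappa$ for every large enough $\mu$, contrary to the
assumption. So every large enough cardinal is good, and \ref{chain} applies.
\end{proof}

\end{document}
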